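\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}\newcommand{\Pc}{\mathcal P}\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}\newcommand{\Wc}{\mathcal W}\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\sym}{\operatorname{sym}}\newcommand{\nr}{\operatorname{nr}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
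\newcommand{\ip}[1]{\langle #1\rangle}

\title{Joint equidistribution of newforms for almost all prime levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_1$ be a compact arithmetic hyperbolic surface and let $Y_q\to Y_1\times Y_1$ be its Hecke correspondence of prime level $q$. Nordentoft and Toma conjectured that the mass of a newform on $Y_q$ equidistributes in $Y_1\times Y_1$ as $q\to\infty$, and proved this under GRH. We prove it unconditionally, with the same rate, for every newform of bounded eigenvalue, provided $q$ avoids a set containing $O(Q^{99/100})$ of the primes up to $Q$.
\end{abstract}
\maketitle

\section{Introduction}

Kowalski, Michel and VanderKam \cite{KMV} conjectured that the mass of a newform of large level equidistributes when pushed down to level one. Nordentoft and Toma \cite{NT} proposed a joint version, in which the mass is pushed down in two ways at once, and established it under the Generalized Riemann Hypothesis (GRH). This paper removes that hypothesis for almost all prime levels.

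Let $B$ be an indefinite quaternion division algebra over $\Q$ of discriminant $D$, with maximal order $\Oc$. For $q$ coprime to $D$, let $R\subset\Oc$ be an Eichler order of level $q$. The norm one units of $\Oc$ and $R$ define compact surfaces $Y_1$ and $Y_q$, with invariant probability measures $\mu_1$ and $\mu_q$. The two degeneracy maps give the Hecke correspondence $\iota_q:Y_q\to Y_1\times Y_1$. For an $L^2$-normalized Hecke--Maa{\ss} newform $F$ on $Y_q$, with eigenvalue $1/4+t_F^2$, put $\mu_F=|F|^2\mu_q$.

\begin{conj}[Nordentoft--Toma]
The measures $(\iota_q)_*\mu_F$ converge weakly to $\mu_1\otimes\mu_1$ as $q\to\infty$.
\end{conj}

In \cite{NT} this is proved for prime $q$ under GRH, with the rate $(\log q)^{-1/4+\eps}$, and bounded $t_F$ is singled out as the hardest range. Our main result treats that range.

\begin{theorem}\label{thm:main}
There is a set $\mathcal E$ of primes, depending only on $B$, with $\#\{q\in\mathcal E:q\le Q\}\ll Q^{99/100}$ and the following property. Let $T_0\ge1$, $\eps>0$ and $\psi\in C^\infty(Y_1\times Y_1)$. For every prime $q\notin\mathcal E$ and every newform $F$ on $Y_q$ with $|t_F|\le T_0$,
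\[
 (\iota_q)_*\mu_F(\psi)=(\mu_1\otimes\mu_1)(\psi)+O_{B,T_0,\psi,\eps}\big((\log q)^{-1/4+\eps}\big).
\]
\end{theorem}

\begin{rem}
There is no average over forms: at a level outside $\mathcal E$, no newform is exceptional. The theorem does fall short of the full conjecture. It says nothing about the primes in $\mathcal E$, composite levels, unbounded $t_F$, or the split algebra.
\end{rem}

\subsection{Comparison with earlier work}
More is known about a single factor. On the modular curve, Nelson \cite{N1} treated holomorphic forms, and recent work of Huang \cite{Hu} and others gives effective results for Maa{\ss} forms. There each Weyl sum is one $L$-value, so zero density estimates give a power saving for all but a few forms \cite{BTZ,HT2}.

A joint Weyl sum is not an $L$-value. It is a sum of about $q$ terms, which even the Lindel\"of hypothesis bounds only by $q^\eps$. The logarithmic saving in \cite{NT} comes from using GRH up to the critical line, whereas density estimates supply only a narrow zero-free strip. To our knowledge, no unconditional result for individual forms was known.

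The situation resembles the joint Linnik problem, where Blomer, Brumley and Radziwi{\l\l} \cite{BBR} replaced GRH by mollification and a weak zero-free region. Their argument requires the two test functions to generate different representations (or the class group to act at different speeds). Here equal test functions must be allowed, and the mass of $F$ has no torus invariance.

\subsection{Proof sketch}
Let $f_1,f_2$ be non-constant eigenfunctions on $Y_1$. By Watson's formula, the Weyl sum for $f_1\otimes f_2$ is essentially bounded by
\[
 \frac1q\sum_{\varphi}\Big(L(\tfrac12,\Ad F\times\varphi)\,L(\tfrac12,\varphi)\,L(\tfrac12,f_1\times f_2\times\varphi)\Big)^{1/2},
\]
where $\varphi$ runs over newforms of level $q$ and essentially bounded eigenvalue. The first two factors come from $\ip{|F|^2,\varphi}$. Keeping them together in Cauchy--Schwarz leads to $\|F\|_4^4$, for which no adequate bound is available. We group the last two instead, and insert a weight $e^{\Pc(\varphi)}$, where $\Pc$ is a short sum of Hecke eigenvalues. This leaves two moments:
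\[
 \frac1q\sum_\varphi L(\tfrac12,\Ad F\times\varphi)\,e^{-\Pc(\varphi)},\qquad
 \frac1q\sum_\varphi L(\tfrac12,\varphi)L(\tfrac12,f_1\times f_2\times\varphi)\,e^{\Pc(\varphi)} .
\]

The first is a mollified norm of the product of $F$ with a theta function. A narrow zero-free strip for the twists of $\Ad F$ is enough to evaluate it. The second is a fifth moment, at the edge of what is known for a single level \cite{KY,BK}. However, it involves $F$ only through the coefficients of $\Pc$. We can therefore average it over $q$ and gain a power from the large sieve. The two moments bias the Hecke eigenvalues of $\varphi$ in different directions, and this produces the saving.

\subsubsection{New aspects of the proof}
The new points are the regrouping above and the evaluation of the second moment for almost all $q$. The other ingredients have precedents. The theta identity and the treatment of $F\bar\theta$ follow Nelson \cite{N2,N3,N4}, and a moment like our first also occurs in \cite{BuK}. The truncated exponential weights are due to Radziwi{\l\l} and Soundararajan \cite{RS}. Lemma~\ref{lem:atoms} is a version of Venkatesh's bound for triple product periods \cite{Ve}.

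\smallskip\noindent\emph{Conventions.} Implied constants may depend on $B$, $T_0$ and a small $\eps>0$, but those in exponents are absolute. We take $q$ large, write $N=qD$, and let $Q$ be the power of two with $Q<q\le2Q$. We write $\vartheta=7/64$ for the Kim--Sarnak exponent \cite{Kim}.

\section{The Hecke correspondence}

\subsection{Adelic description and involutions}
Let $G=PB^\times$ and give $[G]=G(\Q)\backslash G(\A)$ its probability measure. We write $(gf)(x)=f(xg)$. For $p\nmid D$, identify $\Oc_p$ with $M_2(\Z_p)$ so that $R_q$ is the standard Eichler order. Let $K_p$ be the image of $\Oc_p^\times$, of volume one, let $I\subset K_q$ be the image of $R_q^\times$, and let $K_\infty=\mathrm{PSO}(2)$. Functions on $Y_1$ are the functions on $[G]$ invariant under every $K_v$. For $Y_q$, replace $K_q$ by $I$.

Let $w_q=\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)\in G(\Q_q)$ and $w_\infty=\diag(-1,1)$, and for $p\mid D$ let $w_p$ be a uniformizer of $B_p$. These are commuting involutions of $Y_q$, and $\iota_q(x)=(x,xw_q)$ (cf.\ \cite[Section 2.3]{NT}). We take Hecke--Maa{\ss} forms real and $L^2$-normalized, and use the same letter for a form and its Jacquet--Langlands transfer. By multiplicity one, newforms on $Y_q$ are eigenfunctions of all the $w_v$, and forms on $Y_1$ are eigenfunctions of those with $v\ne q$. The letters $f,f',f_1,f_2$ denote members of a fixed eigenbasis on $Y_1$. Their derivatives are bounded polynomially in the eigenvalue.

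\subsection{Hecke operators}
For $m$ coprime to $D$, let $a_m\in G(\A)$ be $\diag(m,1)$ at the primes dividing $m$ and trivial elsewhere. Let $A_m$ be the average of right translation over $\prod_{p\mid m}K_pa_mK_p$, and put $\deg m=m\prod_{p\mid m}(1+1/p)$. The normalized Hecke operators are
\begin{equation}\label{eq:hecke}
 T_n=n^{-1/2}\sum_{k^2\mid n}\deg(n/k^2)A_{n/k^2},\qquad T_\ell T_n=\sum_{d\mid(\ell,n)}T_{\ell n/d^2}.
\end{equation}
For an eigenform $\varphi$, write $\lambda_\varphi(n)$ for the eigenvalues and $\omega_\varphi(g)=\ip{g\varphi,\varphi}$ for the matrix coefficient. At unramified $p$,
\begin{equation}\label{eq:sph}
 \omega_\varphi(a_p)=\frac{\sqrt p\,\lambda_\varphi(p)}{p+1},\qquad
 \omega_\varphi(a_{p^2})=\frac{p\lambda_\varphi(p^2)-1}{p(p+1)} .
\end{equation}

For $g\in G(\R)^+$ put $\|g\|=\cosh d(i,gi)$, and normalize $dg$ by hyperbolic area. The \emph{height} of $\gamma=a_mg$ is $H(\gamma)=m\|g\|$. If $u,v\in L^2([G])$ are fixed by $K_\infty$ and the $K_p$ with $p\mid m$, and are orthogonal to the one-dimensional representations, then
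\begin{equation}\label{eq:decay}
 \ip{\gamma u,v}\ll H(\gamma)^{\vartheta-1/2+\eps}\|u\|\|v\|.
\end{equation}
All functions on $[G]$ below are fixed by a compact open subgroup whose reduced norms fill $\hat\Z^\times$. So the only one-dimensional representation that occurs is the trivial one.

\section{$L$-functions and theta lifts}

\subsection{$L$-functions}
The forms $F$ and non-constant $f$ have a twisted Steinberg component. Hence their adjoint and symmetric fourth power lifts are cuspidal \cite{Kim,KS}. Distinct non-constant $f,f'$ have squarefree conductor, so they are not twists of each other. Thus $f\boxtimes f'$ is cuspidal on $\GL(4)$ and $\Ad f\not\cong\Ad f'$ \cite{Ra}.

Fix a small absolute constant $0<\eta\le10^{-3}$. We say that $q$ satisfies \textbf{(Z)} if the $L$-functions of
\[
 \Ad F\otimes\chi,\quad \sym^4F,\quad \Ad F\times f,\quad \Ad F\times\Ad f,\quad \Ad F\times(f\boxtimes f')
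\]
have no zeros with $\Re s\ge1-2\eta$ and $|\Im s|\le Q$. Here $F$ is any newform on $Y_q$ and $f\neq f'$ are non-constant, all with spectral parameter at most $\log Q$, and $\chi$ is any Dirichlet character of conductor at most $Q$ and coprime to $N$.

\begin{lemma}\label{lem:Z}
If $\eta$ is small enough, all but $O(Q^{1/2})$ primes in $(Q,2Q]$ satisfy {\rm(Z)}.
\end{lemma}
\begin{proof}
We use \cite[Theorem 1.1]{HT1}. For $n,n'\le5$ and $\pi'$ cuspidal on $\GL(n')$, count the zeros of $L(s,\pi\times\pi')$ with $\Re s\ge\sigma$ and $|\Im s|\le Y$, over all cuspidal $\pi$ on $\GL(n)$ of analytic conductor at most $C$. The total is $\ll(C\,C(\pi')Y)^{A(1-\sigma)+\eps}$, with $A$ absolute.

Take $C=Q^{O(1)}$ and $Y=Q$, and sum over the $(\log Q)^{O(1)}$ choices of $\pi'$. For small $\eta$, at most $O(Q^{1/2})$ representations $\pi=\Ad F\otimes\chi$ or $\sym^4F$ have a forbidden zero. Each of them determines $q$, as its largest ramified prime.
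\end{proof}

For non-constant $f_1,f_2$, put $\delta=1$ if $f_1=f_2$ and $\delta=0$ otherwise. Put also
\begin{gather*}
 \alpha_p=\lambda_F(p)^2-1,\qquad \beta_p=\lambda_{f_1}(p)\lambda_{f_2}(p),\qquad c_p=1+\beta_p-\alpha_p,\\
 X_0=\exp((\log q)^\eps),\qquad X=\exp((\log q)^{1-\eps}).
\end{gather*}
The three sequences are $O(p^{2\vartheta})$.

\begin{lemma}\label{lem:L}
Assume {\rm(Z)}, $|t_F|\le T_0$ and $|t_{f_i}|\le(\log q)^{\eps^2}$.
\begin{enumerate}
\item For $\chi$ as in {\rm(Z)}, $\Re s\ge1-\eta$ and $|\Im s|\le Q/2$, we have $L(s,\Ad F\otimes\chi)\ll q^{o(1)}$. Moreover $L(\frac12,\Ad F\times f_1)\ll q^{1-\eta}$ and $L(1,\Ad F)\gg(\log\log q)^{-1}$.
\item Uniformly for $X_0\le x\le X$,
\[
 \sum_{x<p\le2x}(\alpha_p^2+\beta_p^2)\log p\ll x,\qquad \sum_{x<p\le2x}c_p^2\log p=(3+3\delta+o(1))x .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $L$-function in (Z), Borel--Carath\'eodory and the three circles theorem give $\log L(s)=o(\log q)$ in the stated region. The conductor of $\Ad F\times f_1$ is $\asymp q^4$. Interpolating between $\Re s=1-\eta$ and $\Re s=\eta$ therefore gives $q^{1-2\eta+o(1)}$ at the centre. A contour shift within the zero-free region gives
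\[
 \log L(1,\Ad F)=\sum_p\frac{\lambda_{\Ad F}(p)}pe^{-p/Y}+O(1),\qquad Y=(\log q)^{3/\eta},
\]
and $\lambda_{\Ad F}(p)\ge-1$.

(2) By the Hecke relations, $\alpha_p^2$, $\beta_p^2$ and $c_p^2$ equal $1$, $1+\delta$ and $3+3\delta$ respectively, plus linear combinations of $p$-th coefficients of entire $L$-functions. Those involving $F$ are listed in (Z). The others belong to $\Ad f_i$, to $\sym^4f_1$ if $\delta=1$, and to $f_1\times f_2$ and $\Ad f_1\times\Ad f_2$ if $\delta=0$. As the summands are non-negative, it suffices to show for each such $\Pi$ and each fixed $w\in C_c^\infty(0,\infty)$ that $\sum_p\lambda_\Pi(p)w(p/x)\log p=o(x)$.

Apply the explicit formula. Higher prime powers contribute $O(x^{1/2+4\vartheta+\eps})=o(x)$. If $\Pi$ involves $F$, the zeros contribute $O(x^{1-2\eta}\log q+x/Q)$. Otherwise $\Pi$ has analytic conductor $C\le(\log q)^{O(\eps^2)}$, and by \cite{Br} it has no zeros with $1-\Re s\ll(C(3+|\Im s|))^{-O(1)}$. The zeros up to height $(\log q)^{\eps^2}$ then contribute $x\exp(-(\log q)^{\eps-O(\eps^2)})$. The higher ones contribute $o(x)$ by the smoothness of $w$.
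\end{proof}

\subsection{Theta lifts}\label{sec:theta}
Let $\rho$, $\rho_1$ and $\rho_0$ be the Weil representations of $\Mp_2(\A)$ attached to the reduced norm on $B$, on $\Q$, and on the trace zero space $B^0$. Thus $\rho=\rho_1\otimes\rho_0$. Let $P(b)=\frac12\operatorname{tr}(bb^t)$ on $B_\infty=M_2(\R)$. Then
\[
 \phi:=1_{\hat R}\otimes e^{-2\pi P}=\sum_{j=0}^1\phi_j'\otimes\phi_j'',
\]
where $\phi_j'=1_{j/2+\hat\Z}\otimes e^{-2\pi x^2}$, and $\phi''_j$ is $e^{-2\pi P}$ times the indicator of $\{b\in\hat B^0:j/2+b\in\hat R\}$. Let $V\asymp q$ be the hyperbolic area of $Y_q$. For $s\in\Mp_2(\A)$ and a function $\varphi$ on $Y_q$, put
\[
 \theta_j(s)=\sum_{x\in\Q}\rho_1(s)\phi'_j(x),\qquad
 h_j(\varphi)(s)=V\int_{[G]}\sum_{b\in B^0}\rho_0(s)\phi_j''(g^{-1}bg)\,\varphi(g)\,dg .
\]
Inner products of such functions use the probability measure on $[\SL_2]$. For a newform $\varphi$ on $Y_q$, let
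\[
 \varphi^\sharp(x+iy)=4\sqrt y\sum_{n\ne0}\lambda_\varphi(n)K_{it_\varphi}(2\pi|n|y)e(nx)
\]
be the corresponding newform on $\Gamma_0(N)$. Rankin--Selberg theory gives $\|F^\sharp\|^2\asymp L(1,\Ad F)$. We set $\tilde F=F^\sharp/\|F^\sharp\|$ and $\xi_j=\tilde F\,\overline{\theta_j}$.

\begin{lemma}\label{lem:seesaw}
For a real smooth function $\Phi$ on $Y_q$,
\[
 \ip{F^2,\Phi}=\|F^\sharp\|^{-1}\sum_{j=0}^1\ip{h_j(\Phi),\xi_j}.
\]
\end{lemma}
\begin{proof}
Choose $\sigma_z\in\SL_2(\R)$ with $\sigma_zi=z$. For $\tau=x+iy$, the theta kernel of $\phi$ is
\[
 \Theta(\tau;z,w)=y\sum_{b\in R}e(x\nr b)\exp\big(-2\pi yP(\sigma_z^{-1}b\sigma_w)\big).
\]
It is invariant under $\Gamma_0(N)$ in $\tau$. The Selberg transform
\begin{equation}\label{eq:selberg}
 \int_{G(\R)^+}e^{-2\pi y\|g\|}\omega_\varphi(g)\,dg=2y^{-1/2}K_{it_\varphi}(2\pi y)
\end{equation}
shows that, for any eigenform $\varphi$ on $Y_q$,
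\[
 V\!\int\Theta(\tau;z,w)\varphi(w)\,d\mu_q(w)=Vy\ip{\varphi,1}+4\sqrt y\sum_{n\ne0}(T_n\varphi)(z)K_{it_\varphi}(2\pi|n|y)e(nx).
\]
Here $T_n$ is defined, for all $n\neq0$, by the elements of $R$ of norm $n$. As a function of $\tau$, the right side has the same Hecke eigenvalues away from $N$ as $\varphi$. By multiplicity one it equals $F(z)F^\sharp(\tau)$ for $\varphi=F$, and it is orthogonal to $F^\sharp$ for the other members of an eigenbasis. Hence
\[
 V\ip{\Theta(\cdot\,;z,w),F^\sharp}=\|F^\sharp\|^2F(z)F(w).
\]
Put $w=z$ and integrate against $\Phi$, using $V\int\Theta(\cdot\,;z,z)\Phi(z)\,d\mu_q=\sum_j\theta_jh_j(\Phi)$.
\end{proof}

For $p\nmid2N$, let $t_p\in\Mp_2(\Q_p)$ lift $\diag(p,p^{-1})$. Define the root of unity $\zeta_p$ by $\rho_1(t_p)u(x)=\zeta_pp^{-1/2}u(px)$. Then $\rho_0(t_p)u(b)=\bar\zeta_pp^{-3/2}u(pb)$. With $e_p$ the average over $\SL_2(\Z_p)$, put
\[
 \tilde T_p=(p+1)\zeta_p\,e_pt_pe_p .
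\]
This is the usual self-adjoint operator $T(p^2)$ of half-integral weight. Eichler's commutation relation states that $\rho_0(\tilde T_p)1_L=T_p1_L$ for $L=R_p\cap B^0_p$. Indeed, both sides equal
\[
 p^{-1/2}\Big(1_{p^{-1}L}1_{\nr\in\Z_p}+\Big(\frac{-\nr}{p}\Big)1_L+p1_{pL}\Big).
\]
Therefore
\begin{equation}\label{eq:eichler}
 \tilde T_ph_j(\varphi)=h_j(T_p\varphi).
\end{equation}
In particular, the lifts of distinct newforms are orthogonal.

Let $\mathcal B^+$ be an orthonormal basis of those newforms on $Y_q$ that are fixed by every $w_v$. For $\varphi\in\mathcal B^+$, put
\[
 \Lambda(\varphi)=L(\tfrac12,\varphi)\int_{G(\R)^+}\omega_\varphi(g)\frac{dg}{\|g\|}.
\]
By \eqref{eq:selberg}, the integral is a positive constant times $\Gamma(\frac14+\frac{it_\varphi}2)\Gamma(\frac14-\frac{it_\varphi}2)$. So $\Lambda(\varphi)\ge0$ by \cite{Gu}.

\begin{lemma}\label{lem:rallis}
For $\varphi\in\mathcal B^+$ we have $\|h_j(\varphi)\|^2\ll\Lambda(\varphi)$.
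\end{lemma}
\begin{proof}
Let $S$ be the set of places dividing $2N\infty$. The Rallis inner product formula (see \cite{GQT,Qi,N2}) states that
\[
 \|h_j(\varphi)\|^2=c_BV^2\,\frac{L^S(\frac12,\varphi)}{\zeta^S(2)}\prod_{v\in S}Z_v,\qquad
 Z_v=\int_{G(\Q_v)}\ip{g\phi''_{j,v},\phi''_{j,v}}\,\omega_\varphi(g)\,dg,
\]
where $c_B$ depends only on $B$. The omitted Euler factors are $\asymp1$.

At $\infty$, the first matrix coefficient is a constant times $\|g\|^{-1}$, which gives the integral in $\Lambda(\varphi)$. For $p\mid D$, the group is compact and $Z_p\ll1$. If $2\nmid D$, the first coefficient is $O(2^{-k})$ on $K_2a_{2^k}K_2$, so $Z_2\ll1$ by \eqref{eq:decay}.

At $q$, there are at most four Iwahori double cosets $IwI$ of each length $l\ge0$. Such a coset has volume $q^l/(q+1)$. On it, the Steinberg coefficient has modulus $q^{-l}$ and the first coefficient is $\operatorname{vol}(B_q^0\cap R_q\cap wR_qw^{-1})=q^{-l-1}$. Thus $Z_q\ll q^{-2}$, which cancels $V^2$.
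\end{proof}

For $\varphi\in\mathcal B^+$, the form $\varphi^\sharp$ is even. Its Atkin--Lehner signs are $+1$ at $q$ and $-1$ at each of the evenly many primes $p\mid D$, where $\lambda_\varphi(p^k)=p^{-k/2}$. Hence $\varphi^\sharp(i/(Ny))=\varphi^\sharp(iy)$. Splitting $\int_0^\infty\varphi^\sharp(iy)\,dy/y$ at $N^{-1/2}$ and using \eqref{eq:selberg} gives
\begin{equation}\label{eq:afe}
 \Lambda(\varphi)=\sum_{(\ell,D)=1}\frac{\lambda_\varphi(\ell)}{\sqrt\ell}\int_{G(\R)^+}\kappa\Big(\frac{\ell\|g\|}{\sqrt N}\Big)\omega_\varphi(g)\frac{dg}{\|g\|},
\end{equation}
where $\kappa(x)=2\sum_{d\mid D^\infty}d^{-1}e^{-2\pi dx}$. Accordingly, we define an operator on $L^2(Y_q)$ by
\[
 \Lc u=\sum_{\ell<q,\ (\ell,D)=1}\frac{T_\ell}{\sqrt\ell}\int_{G(\R)^+}\kappa\Big(\frac{\ell\|g\|}{\sqrt N}\Big)\,gu\,\frac{dg}{\|g\|}.
\]
It preserves the old and new spaces, and it acts on $\varphi\in\mathcal B^+$ by $\Lambda(\varphi)+O(q^{-1})$. The triangle inequality bounds its norm by $q^{1/2+o(1)}$.

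\section{The spectral expansion and preliminary reductions}

Let $\mathcal E$ consist of the primes that divide $D$, fail (Z), or fail the condition (M) of Section~\ref{sec:fifth}. Our main technical result bounds the Weyl sums $\Wc=\ip{F^2,f_1\cdot w_qf_2}$.

\begin{theorem}\label{thm:weyl}
Let $q\notin\mathcal E$ and $|t_F|\le T_0$. Let $f_1,f_2$ be not both constant, with $|t_{f_i}|\le(\log q)^{\eps^2}$. Then
\[
 \Wc\ll\begin{cases}(\log q)^{-3/8+O(\eps)},&f_1\ne f_2,\\(\log q)^{-1/4+O(\eps)},&f_1=f_2.\end{cases}
\]
\end{theorem}

The function $F^2$ is fixed by every $w_v$. In particular, $\Wc$ is symmetric in $f_1$ and $f_2$. If $f_2$ is constant, the Watson--Ichino formula \cite[Section 3.2]{NT} and Lemma~\ref{lem:L} give
\[
 \Wc^2\ll q^{-1+o(1)}|L(\tfrac12,\Ad F\times f_1)|\ll q^{-\eta+o(1)}.
\]
So we assume that both forms are non-constant. We may also assume that they have the same sign under each $w_v$ with $v\ne q$, since otherwise $\Wc=0$. Then $\Wc=\ip{F^2,\Phi}$, where
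\begin{equation}\label{eq:Phi}
 \Phi=\tfrac12(f_1\cdot w_qf_2+f_2\cdot w_qf_1)
\end{equation}
is fixed by every $w_v$.

\subsection{The old spectrum}
\begin{lemma}\label{lem:old}
The projection $\Phi^{\rm old}$ of $\Phi$ to the old space satisfies $\|\Phi^{\rm old}\|_\infty\ll q^{-1/3}$.
\end{lemma}
\begin{proof}
The $K_q$-average of $\Phi$ is $U=\frac12(\omega_{f_1}(a_q)+\omega_{f_2}(a_q))f_1f_2$. By \eqref{eq:decay}, $1+A_q$ has an inverse of norm at most $2$ on $L^2(Y_1)$. Put $u=(1+A_q)^{-1}U$. Then $\Phi-u-w_qu$ is fixed by $w_q$ and has $K_q$-average zero, so it is new. Finally, the Sobolev inequality on $Y_1$ gives $\|u\|_\infty\ll\|(1+\Delta)U\|\ll q^{\vartheta-1/2+o(1)}$.
\end{proof}

\subsection{Reduction to two mollified moments}
Put $x_p=-c_p/2$ for $X_0<p\le X$, and $x_p=0$ otherwise. For real variables $\lambda_p$, define
\[
 \Pc=\sum_p\frac{x_p\lambda_p}{\sqrt p},\qquad E(x)=\sum_{k\le J}\frac{x^k}{k!},\qquad J=2\lceil(\log\log q)^2\rceil .
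\]
We write $\Pc(\varphi)$, $\Pc(T)$ and $\Pc(\tilde T)$ when $\lambda_p$ is replaced by $\lambda_\varphi(p)$, $T_p$ and $\tilde T_p$.

Since $J$ is even, the derivative of $E(x)E(-x)$ is $x^J(E(x)-E(-x))/J!$, which has the sign of $x$. Hence
\begin{equation}\label{eq:E}
 E(x)E(-x)\ge1\quad\text{and}\quad E(x)>0\qquad(x\in\R).
\end{equation}
For $n=\prod p^k$, put $t_n=\prod t_p^k$. Then $E(\Pc(T))$ is a linear combination of the $T_n$, and $E(-\Pc(\tilde T))$ is a linear combination of the $t_n$ composed on both sides with $\prod e_p$. In both cases $n$ and the sum of the moduli of the coefficients are at most $X^{O(J)}=q^{o(1)}$.

\begin{prop}\label{prop:reduction}
Put $\mathfrak A_j=\ip{E(-\Pc(\tilde T))\xi_j,\xi_j}$ and $\mathfrak B=\ip{\Lc E(\Pc(T))\Phi,\Phi}$. Then
\[
 \Wc^2\ll q^{-2/3}+(\log\log q)(\mathfrak A_0+\mathfrak A_1)\big(|\mathfrak B|+q^{-1/7}\big).
\]
\end{prop}
\begin{proof}
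Let $u_{j,\varphi}=h_j(\varphi)/\|h_j(\varphi)\|$, omitting any lifts that vanish. Lemmas \ref{lem:old}, \ref{lem:seesaw} and \ref{lem:rallis} give
\[
 \Wc\ll q^{-1/3}+L(1,\Ad F)^{-1/2}\sum_j\sum_{\varphi\in\mathcal B^+}|\ip{u_{j,\varphi},\xi_j}|\,\Lambda(\varphi)^{1/2}|\ip{\Phi,\varphi}| .
\]
By \eqref{eq:E} and Cauchy--Schwarz, the square of the inner sum is at most
\[
 \sum_{\varphi}E(-\Pc(\varphi))|\ip{u_{j,\varphi},\xi_j}|^2\ \sum_{\varphi}E(\Pc(\varphi))\Lambda(\varphi)|\ip{\Phi,\varphi}|^2 .
\]
By \eqref{eq:eichler}, the $u_{j,\varphi}$ are orthonormal eigenvectors of the positive operator $E(-\Pc(\tilde T))$. So Bessel's inequality bounds the first factor by $\mathfrak A_j$. The second factor differs from $\mathfrak B$ by $O(q^{-1+o(1)}+q^{1/2+o(1)}\|\Phi^{\rm old}\|^2)=O(q^{-1/7})$. Lemma~\ref{lem:L}(1) finishes the proof.
\end{proof}

\section{A random model for the two moments}

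We now introduce the measures that describe the main terms of $\mathfrak A_j$ and $\mathfrak B$.

For $p\nmid2N$, let $\nu_p^F$ be the spectral measure of $\tilde T_p$ on the unit spherical vector of $\pi_{F,p}\otimes\bar\rho_{1,p}$, where $\pi_{F,p}$ is the local component of $F$. For $p\nmid D$, let $\nu^\Phi_p$ be the spectral measure of $T_p$ on the unit spherical vector of $\pi_{f_1,p}\otimes\pi_{f_2,p}$. Let $\nu^F$ and $\nu^\Phi$ be the product measures.

\begin{lemma}\label{lem:local}
The measures $\nu_p^F$ and $\nu_p^\Phi$ are supported in $[-3,3]$ and $[-2,2]$ respectively. Their means are $\alpha_pp^{-1/2}+O(p^{-1})$ and $\beta_pp^{-1/2}+O(p^{-1})$. Their second moments are $1+O(p^{-1/4})$.
\end{lemma}
\begin{proof}
In the first representation, the matrix coefficient of $(\zeta_pt_p)^k$ is
\[
 m(k)=p^{-k/2}\omega_F(a_{p^{2k}})\ll(k+1)p^{-k(3/2-2\vartheta)} .
\]
The mean is $(p+1)m(1)$, which \eqref{eq:sph} evaluates. The coefficients are bounded by a constant times the Harish-Chandra function $\Xi$. Hence the $k$-th moment is $\ll((p+1)\Xi(t_p))^k\le3^k$, which gives the support.

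The operator $\tilde T_p$ is a sum of $p^2+p$ translations with weights of modulus $1/p$. Of the pairs of corresponding vertices in the tree, $O(p^3)$ are at distance $2$ and $O(p^4)$ at distance $4$. So the second moment is $1+1/p+O(p|m(1)|+p^2|m(2)|)$.

In the second representation, the coefficient at $a_{p^k}$ is $\omega_{f_1}\omega_{f_2}(a_{p^k})$. It is again $O(\Xi)$, and $p^{-1/2}(p+1)\Xi(a_p)=2$ gives the support. The moments follow from \eqref{eq:sph} and $T_p^2=1+1/p+(p+1)A_{p^2}$.
\end{proof}

Let $\lambda(\ell)$ be the polynomial in the $\lambda_p$ that expresses $T_\ell$ in terms of the $T_p$. For a continuous function $U$ of finitely many $\lambda_p$, define
\begin{align*}
 \Mc_F(U)&=\int U\,d\nu^F,\\
 \Mc_\Phi(U)&=\sum_{(\ell,D)=1}\frac1{\sqrt\ell}\int\lambda(\ell)U\,d\nu^\Phi\int_{G(\R)^+}\kappa\Big(\frac{\ell\|g\|}{\sqrt N}\Big)\omega_{f_1}(g)\omega_{f_2}(g)\frac{dg}{\|g\|}.
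\end{align*}

\begin{prop}\label{prop:model}
Under the hypotheses of Lemma~\ref{lem:L},
\begin{align*}
 \Mc_F(E(-\Pc))&\ll\exp\Big(\sum_p\frac{x_p^2/2-x_p\alpha_p}p\Big),\\
 \Mc_\Phi(E(\Pc))&\ll(\log q)^{\delta+O(\eps)}\exp\Big(\sum_p\frac{x_p^2/2+x_p(1+\beta_p)}p\Big).
\end{align*}
Both right sides lie between $(\log q)^{-O(1)}$ and $(\log q)^{O(1)}$.
\end{prop}
\begin{proof}
The last assertion follows from Lemma~\ref{lem:L}(2). We prove the two bounds with $\exp$ in place of $E$, together with the bound $(\log q)^{O(1)}$ for $\Mc_F(e^{z\Pc})$ and $\Mc_\Phi(e^{z\Pc})$ when $|z|\le2$. By Cauchy's estimate in $z$, replacing $\exp$ by $E$ then costs $2^{-J}(\log q)^{O(1)}$, which is negligible.

Since $x_p\ll p^{7/32}$, Taylor expansion and Lemma~\ref{lem:local} give
\[
 \int e^{zx_p\lambda/\sqrt p}\,d\nu_p^F=1+\frac{zx_p\alpha_p+z^2x_p^2/2}p+O\Big(\frac{1+x_p^2}{p^{5/4}}\Big).
\]
The errors are summable by Lemma~\ref{lem:L}(2), and the squares of the main terms are $O(p^{-9/8})$. This settles $\Mc_F$.

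For $\Mc_\Phi$, Mellin inversion gives
\[
 \Mc_\Phi(e^{z\Pc})=\frac1{2\pi i}\int_{(1)}\tilde\kappa(s)N^{s/2}\mathcal G(s)\mathcal D(s)\,ds .
\]
Here $\tilde\kappa(s)=2(2\pi)^{-s}\Gamma(s)\prod_{p\mid D}(1-p^{-1-s})^{-1}$. The function $\mathcal G(s)=\int\omega_{f_1}\omega_{f_2}(g)\|g\|^{-1-s}dg$ is bounded for $\Re s\ge-1/2$ by \eqref{eq:decay}. Finally,
\[
 \mathcal D(s)=\prod_{p\nmid D}\int\frac{e^{zx_p\lambda/\sqrt p}}{1-\lambda p^{-1/2-s}+p^{-1-2s}}\,d\nu^\Phi_p(\lambda).
\]
For $\Re s\ge-1/\log X$ we have $|p^{-s}|\le e$ whenever $x_p\ne0$. In that region Lemma~\ref{lem:local} shows that the factor at $p$ is
\[
 1+\frac{\beta_p}{p^{1+s}}+\frac{zx_p(\beta_p+p^{-s})+z^2x_p^2/2}p+O\Big(\frac{1+x_p^2}{p^{6/5}}\Big).
\]
Thus $\mathcal D(s)/L(1+s,f_1\times f_2)$ continues to this region, where it is
\[
 \ll\exp\Big(\Re\sum_p\frac{zx_p(\beta_p+p^{-s})+z^2x_p^2/2}p\Big)\le(\log q)^{O(1)} .
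\]
By convexity, $s^\delta L(1+s,f_1\times f_2)\ll(2+|s|)^{O(1)}(\log q)^{O(\eps)}$.

Move the contour to $\Re s=-1/\log X$. The new integral is negligible, because $|N^{s/2}|\le\exp(-\frac12(\log q)^\eps)$ there. Bound the residue at $s=0$ by integrating over $|s|=1/\log q$. On that circle, Lemma~\ref{lem:L}(2) gives
\[
 \sum_p\frac{x_p(p^{-s}-1)}p\ll\frac1{\log q}\sum_p\frac{|x_p|\log p}p\ll1,
\]
and the claimed bounds follow.
\end{proof}

\section{Twisted moments}

\subsection{The metaplectic moment}
\begin{prop}\label{prop:A}
Assume {\rm(Z)} and $|t_F|\le T_0$. For $n\le Q^{1/2}$ coprime to $2N$,
\[
 \ip{t_n\xi_j,\xi_j}=2\ip{t_n\tilde F,\tilde F}\,\overline{\ip{\rho_1(t_n)\phi_j',\phi_j'}}+O\big(n^{O(1)}q^{-\eta/2}\big).
\]
Consequently $\mathfrak A_j=2\|\phi'_j\|^2\Mc_F(E(-\Pc))+O(q^{-\eta/3})$.
\end{prop}
\begin{proof}
Put $\Psi=t_n\tilde F\cdot\overline{\tilde F}$, a function on $[\SL_2]$. Let $\Psi_0$ be its constant term, averaged on the right over $\SL_2(\Z_q)$, and let $s_y=\diag(y^{1/2},y^{-1/2})\in\SL_2(\R)$. We first claim that, for $y>0$ and $k\in\SL_2(\hat\Z)$,
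\begin{equation}\label{eq:const}
 \Psi_0(s_yk)=\int\Psi+O\big(n^{O(1)}q^{-\eta/2}y^\eta\big).
\end{equation}

Write $a(u)=\diag(u,1)$ and $\tilde F(g)=c\sum_{r\in\Q^\times}W(a(r)g)$. Here $W=\prod W_v$ is the Whittaker newvector with $W_p(1)=1$, and $|c|^2\asymp L(1,\Ad F)^{-1}$. Then $\Psi_0(s_yk)=|c|^2\sum_{r\in\Q^\times}\mathcal J(ry)$, where
\[
 \mathcal J(u)=\int_{\SL_2(\Z_q)}W(a(u)kk't_n)\overline{W(a(u)kk')}\,dk'=\prod_v\mathcal J_v(u_v).
\]
By Mellin inversion on $\A^\times/\Q^\times$, the sum over $r$ equals
\[
 \sum_\chi\frac1{2\pi i}\int_{(2)}Z(s,\chi)y^{1-s}ds,\qquad Z(s,\chi)=\int_{\A^\times}\mathcal J(u)\chi(u)|u|^{s-1}d^\times u,
\]
where $\chi$ runs over the characters of finite order. For $1-\eta\le\Re s\le2$, the local factors of $Z$ are as follows.
\begin{itemize}
\item For $p\nmid nN$, the character $\chi_p$ must be unramified, and the factor is that of $L(s,\chi)L(s,\Ad F\otimes\chi)/L(2s,\chi^2)$.
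\item For $p\mid N$ and $k\in\SL_2(\Z_p)$, the Atkin--Lehner relation shows that $|W_p(a(u)k)|$ equals $|W_p(a(u))|$ on the Iwahori subgroup and $|W_p(a(pu))|$ off it. Also $|W_p(a(u))|=|u|1_{|u|\le1}$. So $\chi_p$ must be unramified, and the factor is $O(1)$ for $p\mid D$. At $q$ it is
\[
 \frac{1+\bar\chi(q)q^s}{(q+1)(1-\chi(q)q^{-1-s})}\ll q^{\Re s-1}.
\]
\item For $p^e\,\|\,n$, the Iwasawa decomposition of $kt_n$ shows that $\mathcal J_p(u)$ is $W_p(a(ur))\overline{W_p(a(u))}$ times the standard additive character at $ux$, where $|r|^{\pm1},|x|\le p^{2e}$. So $\chi_p$ has conductor at most $p^{2e}$. Since $W_p(a(u))\ll|u|^{1/4}1_{|u|\le1}$, the factor is $O(p^{e/2})$.
\item At $\infty$, the factor is $(1+\chi_\infty(-1))\int_0^\infty K_{it_F}(2\pi u)^2u^{s-1}du$. It is holomorphic and decays exponentially in $\Im s$.
\end{itemize}
Thus only $\chi$ of conductor dividing $n^2$ occur. Move the contour to $\Re s=1-\eta$. The new integrals are bounded by the error in \eqref{eq:const}, by Lemma~\ref{lem:L}(1) and by convexity for $|\Im s|>Q/2$. The only pole is at $s=1$ for trivial $\chi$, and its residue is independent of $y$. Letting $y\to0$, the equidistribution of closed horocycles shows that it contributes $\int\Psi$. This proves \eqref{eq:const}.

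Now put $\phi_1=\phi_j'$ and $\phi_2=\rho_1(t_n)\phi_j'$. The product $\theta_j\overline{t_n\theta_j}$ is a theta series of the hyperbolic plane. As in \cite{N4}, partial Poisson summation turns it into $s\mapsto\sum_{v\in\Q^2}\mathcal F(vs)$, where $\mathcal F(x,\cdot)$ is the Fourier transform of
\[
 y\mapsto\phi_1\Big(\frac{y+x}2\Big)\overline{\phi_2\Big(\frac{y-x}2\Big)}.
\]
The function $\mathcal F$ is a fixed Gaussian at $\infty$ and is $1_{\Z_q^2}$ at $q$. Its finite part is bounded and supported in $(2n)^{-1}\hat\Z^2$. Since the $\phi_i$ are even, Siegel's mean value formula gives
\[
 \int\theta_j\overline{t_n\theta_j}=\mathcal F(0)+\int_{\A^2}\mathcal F=2\ip{\phi_1,\phi_2}.
\]
This yields the main term. The remainder is the integral of $\Psi-\int\Psi$ against $\sum_{v\neq0}\mathcal F(vs)$. It unfolds to a constant times
\[
 \int_0^\infty\int_{\SL_2(\hat\Z)}\Big(\Psi_0(s_yk)-\int\Psi\Big)\sum_{r\in\Q^\times}\mathcal F((0,r)s_yk)\,dk\,\frac{dy}{y^2}.
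\]
The sum over $r$ is $\ll n\sqrt y\exp(-c'/(n^2y))$ for some $c'>0$. So \eqref{eq:const} gives the stated error.

The main term is $2\|\phi_j'\|^2$ times the matrix coefficient of $t_n$ in the tensor product of the local representations that define $\nu^F$. The formula for $\mathfrak A_j$ follows by linearity.
\end{proof}

\subsection{The fifth moment on average}\label{sec:fifth}
We say that $q$ satisfies \textbf{(M)} if
\[
 \Big|\ip{\Lc T_n\Phi,\Phi}-\frac{1+\delta}2\Mc_\Phi(\lambda(n))\Big|\le Q^{-\eta}
\]
for all $n\le Q^\eta$ coprime to $D$ and all non-constant $f_1,f_2$ with $|t_{f_i}|\le\log Q$, with $\Phi$ defined by \eqref{eq:Phi}. This condition does not involve $F$.

\begin{prop}\label{prop:M}
All but $O(Q^{99/100})$ primes in $(Q,2Q]$ satisfy {\rm(M)}.
\end{prop}

In the rest of this section, all forms on $Y_1$ are non-constant with spectral parameter at most $\log Q$. Also $\gamma=a_mg$ has height $H\le Q$. We first show that the spectral expansion of $\gamma f\cdot f'$ has no large term.

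\begin{lemma}\label{lem:atoms}
Let $\Psi=\gamma f\cdot f'$. Its projection $\Psi_\sigma$ to any infinite-dimensional irreducible $\sigma\subset L^2([G])$ satisfies $\|\Psi_\sigma\|^2\ll Q^{\eps}H^{-1/15}$.
\end{lemma}
\begin{proof}
We may assume that $H\ge Q^\eps$. For $r\le Q$ coprime to $mD$, the elements $a_r$ and $\gamma$ commute. So \eqref{eq:decay} gives
\[
 \ip{a_r\Psi,\Psi}=\ip{\gamma(a_rf\cdot f),a_rf'\cdot f'}=\omega_f(a_r)\omega_{f'}(a_r)+O(Q^{o(1)}H^{\vartheta-1/2}).
\]
Hence, by \eqref{eq:hecke},
\[
 \ip{T_r\Psi,\Psi}\ll Q^{o(1)}\big(r^{2\vartheta-1/2}+r^{1/2}H^{\vartheta-1/2}\big).
\]
Let $L=H^{1/8}$. For each prime $p\in(L,2L]$ not dividing $mD$, choose $r_p\in\{p,p^2\}$ with $|\lambda_\sigma(r_p)|\ge1/2$. This is possible because $\lambda_\sigma(p)^2-\lambda_\sigma(p^2)=1$. Put $\mathcal A=\sum_p\operatorname{sgn}(\lambda_\sigma(r_p))T_{r_p}$. Then
\[
 \frac{L^2}{(\log Q)^2}\|\Psi_\sigma\|^2\ll\ip{\mathcal A^2\Psi,\Psi}\ll Q^{o(1)}\big(L+L^{1+4\vartheta}+L^4H^{\vartheta-1/2}\big).
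\]
Therefore $\|\Psi_\sigma\|^2\ll Q^{o(1)}H^{-9/128}$.
\end{proof}

\begin{lemma}\label{lem:avg}
Put $\mathcal R_q(\gamma)=\ip{\gamma\Phi,\Phi}-\frac{1+\delta}2\omega_{f_1}(\gamma)\omega_{f_2}(\gamma)$. Then
\[
 \sum_{Q<q\le2Q}|\mathcal R_q(\gamma)|^2\ll Q^{O(\eps)}\Big(1+\frac{H^2}Q\Big)H^{-1/15}.
\]
\end{lemma}
\begin{proof}
Since $m\le Q$, the elements $\gamma$ and $w_q$ commute. So $\ip{\gamma\Phi,\Phi}$ is the average of four expressions $\ip{w_q\Psi',\Psi}=\ip{A_q\Psi',\Psi}$. Here $\Psi$ and $\Psi'$ are products as in Lemma~\ref{lem:atoms}, and they are \emph{independent of $q$}. The constant functions contribute $\frac{1+\delta}2\omega_{f_1}\omega_{f_2}(\gamma)$ in total. What remains of each expression is
\[
 \frac{\sqrt q}{q+1}\sum_\sigma b_\sigma\lambda_\sigma(q),\qquad b_\sigma=\ip{\Psi'_\sigma,\Psi_\sigma}.
\]
The Jacquet--Langlands transfers of these $\sigma$ have trivial central character and conductor dividing $mD$.

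Applying the $j$-th power of the Casimir operator to $\Psi$ gives a function bounded by $\|g\|^{2j}Q^{o(1)}$. So, with negligible error, we may discard those $\sigma$ whose spectral parameter or weight exceeds $Y=\|g\|Q^\eps$. For the others we use the spectral large sieve \cite[Theorem 2]{DI}, for both Maa{\ss} and holomorphic forms, with the harmonic weights removed by $L(1,\Ad\sigma)\ll Q^\eps$. It gives
\[
 \sum_\sigma\Big|\sum_{Q<n\le2Q}z_n\lambda_\sigma(n)\Big|^2\ll Q^{O(\eps)}(mY^2+Q)\sum_n|z_n|^2
\]
for all complex $z_n$. Now apply the dual inequality. We have $mY^2\le H^2Q^{2\eps}$, and Lemma~\ref{lem:atoms} gives
\[
 \sum_\sigma|b_\sigma|^2\le\|\Psi'\|^2\max_\sigma\|\Psi_\sigma\|^2\ll Q^{2\eps}H^{-1/15}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $\mathrm{Err}_q(n)$ be the difference in (M). By the decay of $\kappa$, we may restrict both of its terms to $\ell\|g\|\le Q^{1/2+\eps}$. Expand $T_\ell T_n$ by \eqref{eq:hecke}. It is a combination of the $A_m$ with $m=\ell n/(dk)^2$ and $d\mid n$, with coefficients $\ll Q^\eps(\ell n)^{1/2}d^{-1}k^{-2}$. The same expansion holds in the representations that define $\nu^\Phi$. Hence
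\[
 |\mathrm{Err}_q(n)|\ll Q^{-1}+Q^\eps\sqrt n\sum_{\ell,d,k}\frac1{dk^2}\int_{\ell\|g\|\le Q^{1/2+\eps}}|\mathcal R_q(a_mg)|\frac{dg}{\|g\|}.
\]
Here $m\le H(a_mg)\le nQ^{1/2+\eps}$. So Lemma~\ref{lem:avg} and Cauchy--Schwarz give
\[
 \sum_q|\mathcal R_q(a_mg)|\ll nQ^{1/2+O(\eps)}m^{-1/30}\le nQ^{1/2+O(\eps)}\ell^{-1/30}(dk)^{1/15}.
\]
The integral over $g$ costs $O(\log Q)$, and the sums over $d$ and $k$ cost $O(Q^\eps)$. Summing over $\ell\le Q^{1/2+\eps}$, we obtain
\[
 \sum_{Q<q\le2Q}|\mathrm{Err}_q(n)|\ll n^{3/2}Q^{1-1/60+O(\eps)} .
\]
Now sum over $n\le Q^\eta$ and over the $(\log Q)^{O(1)}$ pairs $f_1,f_2$. By Markov's inequality, (M) fails for $O(Q^{1-1/60+4\eta+O(\eps)})$ primes. This is $O(Q^{99/100})$, since $\eta\le10^{-3}$.
\end{proof}

\section{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Since $E(\Pc(T))$ has length and coefficient sum $q^{o(1)}$, condition (M) gives
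\[
 \mathfrak B=\frac{1+\delta}2\Mc_\Phi(E(\Pc))+O(q^{-\eta/2}).
\]
Insert this and Proposition~\ref{prop:A} into Proposition~\ref{prop:reduction}, and apply Proposition~\ref{prop:model}. The errors are negative powers of $q$ and are absorbed. Recalling that $c_p=1+\beta_p-\alpha_p$ and $x_p=-c_p/2$, we find
\begin{align*}
 \Wc^2&\ll(\log q)^{\delta+O(\eps)}\exp\Big(\sum_p\frac{x_p^2+x_pc_p}p\Big)\\
 &=(\log q)^{\delta+O(\eps)}\exp\Big(-\frac14\sum_{X_0<p\le X}\frac{c_p^2}p\Big).
\end{align*}
By Lemma~\ref{lem:L}(2), the last sum is $(3+3\delta+O(\eps))\log\log q$. Hence
\[
 \Wc^2\ll(\log q)^{-3/4+\delta/4+O(\eps)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:Z} and Proposition~\ref{prop:M}, summed over dyadic ranges, bound the size of $\mathcal E$. Neither (Z) nor (M) depends on $T_0$, $\psi$ or $\eps$.

Expand $\psi$ in the basis $f_1\otimes f_2$. The coefficients decay faster than any power of the eigenvalues, while the sup-norms grow polynomially. So the terms with $\max_i|t_{f_i}|>(\log q)^{\eps^2}$ contribute $O_{\psi,\eps}(1/\log q)$. The constant term gives $(\mu_1\otimes\mu_1)(\psi)$. The remaining coefficients are absolutely summable, and Theorem~\ref{thm:weyl} applies to each of their Weyl sums. Rescaling $\eps$ completes the proof.
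\end{proof}

\end{document}
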